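\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Near-linear inapproximability of one-way flip distances\\ in planar and outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flip reverses a directed cycle of an orientation, or switches a perfect matching along an alternating cycle. We determine how hard it is to find short flip sequences in planar graphs under three natural restrictions.

Call a flip improving if it decreases the Hamming distance to the target. Improving sequences are the paths available to the simplex method. We prove that the length of a shortest one is \NP-hard to approximate within $n^{1-\eps}$, even for perfect matchings of subcubic bipartite \emph{outerplanar} graphs, where the unrestricted flip distance can be computed exactly in polynomial time.

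If no edge may be flipped twice, the task is to decompose an Eulerian digraph into few directed cycles. For planar digraphs of maximum degree four, we show that it is \NP-hard to distinguish two cycles from $n^{1-\eps}$. Both exponents are optimal.

Finally, we show that the flip distance between perfect matchings of a $3$-connected planar bipartite graph is \NP-hard to compute if each flip involves at most two faces. The last two results answer questions of Aichholzer, Cardinal, Huynh, Knauer, M\"utze, Steiner and Vogtenhuber.
\end{abstract}

\section{Introduction}

Many flip graphs are skeletons of polytopes. For such a graph, a flip distance measures how few edge steps an optimization algorithm could hope to take. These distances tend to be hard to compute. Recent examples are associahedra~\cite{D26}, simple polytopes given by inequalities~\cite{BS26}, and independent set polytopes~\cite{CM26}.

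The bipartite perfect matching polytope is a basic test case. Aichholzer et al.~\cite{ACH} and Ito et al.~\cite{IKK} proved that its distances are \NP-hard to compute, also for planar graphs. Cardinal and Steiner~\cite{CS} excluded every constant approximation ratio, and Livanos and Ma~\cite{LM} recently reached $n^{1-\eps}$. Both of these bounds rest on the hardness of finding two disjoint paths in a digraph. That problem is polynomial in planar digraphs~\cite{S94}, so the two reductions do not apply to planar graphs. For outerplanar graphs, the distance can even be computed exactly in polynomial time~\cite{IKK}.

A main motivation for this work is the simplex method, which cannot use arbitrary paths: each of its steps has to improve the objective. Shortest improving paths on the matching polytope are hard to find~\cite{DKS} and to approximate within a constant~\cite{CS}. In those results the unrestricted distance is hard as well. We show that the requirement to improve is by itself enough to make the problem as inapproximable as it can be, on a class of polytopes whose geodesics are easy to find.

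We also answer the two complexity questions on planar graphs that were left open in~\cite{ACH}. One concerns decompositions into directed cycles, and the other concerns flips of at most two faces.

Section~\ref{sec:results} states the problems and theorems and describes the closest earlier work. After brief preliminaries, the three theorems are proved in Sections~\ref{sec:improving}, \ref{sec:decomp} and~\ref{sec:faces}, which can be read independently.

\section{Problems and main results}
\label{sec:results}

\paragraph{Orientations and matchings.}
Let $G$ be a graph on $n$ vertices and let $\alpha:V(G)\to\mathbb N_0$. An \emph{$\alpha$-orientation} of $G$ gives each vertex $v$ outdegree $\alpha(v)$, and a \emph{flip} reverses one directed cycle. Perfect matchings of a bipartite graph are a special case: direct the matching edges from black to white and all other edges from white to black. A flip then switches an alternating cycle, and flips are exactly the edges of the perfect matching polytope~\cite{C75}.

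\paragraph{Improving flips.}
Fix a target $Y$. A flip is \emph{improving} if it strictly decreases the number of edges on which the current orientation or matching differs from $Y$.

\begin{problem}\label{pb:improving}
Given two $\alpha$-orientations or perfect matchings $X,Y$ of $G$, find the least number $d^{\downarrow}(X,Y)$ of improving flips that transform $X$ into $Y$.
\end{problem}

For matchings, this is the length of a shortest monotone path from $X$ to the unique optimum $Y$ of the linear objective $M\mapsto|M\cap Y|$.

\begin{theorem}\label{thm:improving}
Let $0<\eps<1/2$. Given perfect matchings $X,Y$ of a $2$-connected subcubic bipartite outerplanar graph on $n$ vertices, it is \NP-hard to distinguish $d^{\downarrow}(X,Y)\le n^{\eps}$ from $d^{\downarrow}(X,Y)\ge n^{1-\eps}$.
\end{theorem}

By a \emph{pivot rule} we mean an algorithm that selects a better neighbor at each non-optimal vertex of the polytope. A monotone path for a $0/1$ objective has at most $n/2$ steps, so a polynomial-time rule can be run to the end in polynomial time. Counting its steps gives the following.

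\begin{corollary}
Let $\eps>0$. Unless $\textsf{P}=\NP$, no polynomial-time pivot rule always reaches the optimum within $n^{1-\eps}$ times the least possible number of improving steps. This holds already for the assignment problem on subcubic outerplanar graphs with $0/1$ weights.
\end{corollary}

The proof lets a small part of the graph control a resource that all other parts need. Many long ladders are attached to one face, and they can be worked on simultaneously only by flips that contain this face. A parity obstruction makes each such flip consume a fixed share of the objective. The obstruction can be removed exactly if a partition problem has a solution.

Repeating ladders so that flipping them separately becomes too expensive is an idea of N\"obel and Steiner~\cite{NS}, also used by Wulf~\cite{W25} and in~\cite{LM}. The new ingredient is the use of the objective to ration the shared flips.

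\paragraph{Cycle decompositions.}
The edges on which two $\alpha$-orientations $X$ and $Y$ differ form an Eulerian subdigraph of $X$. A flip sequence that uses no edge twice is the same as a partition of this digraph into directed cycles. Every such sequence is improving.

\begin{problem}\label{pb:decomp}
Given an Eulerian digraph, find the least number of directed cycles that partition its arcs.
\end{problem}

For extremal bounds on this number and its fractional version, see~\cite{KLMN,BW}. P\'eroche~\cite{P84} showed that deciding whether two cycles suffice is \NP-complete. The planar case was raised in the discussion of~\cite[Question~1]{ACH}.

\begin{theorem}\label{thm:decomp}
Let $0<\eps<1$. Let $X$ be an Eulerian orientation of a simple planar graph with $n$ vertices and maximum degree four, and let $Y$ be its reverse. It is \NP-hard to distinguish the following cases.
\begin{enumerate}
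\item[(i)] The arcs of $X$ can be partitioned into two directed cycles.
\item[(ii)] We have $d^{\downarrow}(X,Y)\ge n^{1-\eps}$. In particular, every partition of $X$ into directed cycles has at least $n^{1-\eps}$ cycles.
\end{enumerate}
\end{theorem}

A simple planar graph has fewer than $3n$ edges, so any decomposition of the difference of two orientations has fewer than $n$ cycles. This gives an $n$-approximation for Problems~\ref{pb:improving} and~\ref{pb:decomp}, and the exponents in both theorems are optimal.

The proof of Theorem~\ref{thm:decomp} uses a planar version of the problem of splitting a graph into two spanning trees that separate given pairs of edges. For hardness results of this kind without planarity, see~\cite{BS21,HKK}. Passing from a plane tree to the closed curve around it is a classical device~\cite{K68}. The gap is amplified with a chain of copies, as in~\cite{LM}.

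\paragraph{Flips of at most two faces.}
In a plane graph, the distance with respect to flips of single faces can be computed in polynomial time~\cite{ACH}. Call a flip \emph{small} if its cycle is the boundary of one face, or the symmetric difference of the boundaries of two adjacent faces. The complexity of the distance for small flips is the subject of~\cite[Question~3]{ACH}, where it is suggested that the problem may be tractable.

\begin{theorem}\label{thm:faces}
Given perfect matchings $X,Y$ of a $3$-connected planar bipartite graph, it is \NP-hard to compute the least number of small flips that transform $X$ into $Y$. This holds whether or not the outer face may be flipped.
\end{theorem}

We follow~\cite{ACH} in relating small flips to the jump number of a poset. The posets we use have planar cover graphs and height greater than two.

\paragraph{Scope.}
All three theorems restrict the flips. We do not determine the approximability of the unrestricted flip distance in planar graphs; see Section~\ref{sec:open}.

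\section{Preliminaries}

Paths and cycles do not repeat vertices. We write $\sd$ for symmetric difference, and $[\mathcal E]$ for the number that is $1$ if the statement $\mathcal E$ holds and $0$ otherwise. We reduce from three \NP-hard problems.

\paragraph{Unary partition.}
The input consists of positive integers $k$, $B\ge2$ and $a_1,\dots,a_m$, written in unary, with $\sum_i a_i=kB$. The question is whether $\{1,\dots,m\}$ splits into $k$ parts on each of which the $a_i$ sum to $B$. This contains \textsc{3-Partition}~\cite{GJ79}.

\paragraph{Not-all-equal coloring.}
The input is a family of $3$-element subsets of a finite set. The question is whether the set has a $2$-coloring with no monochromatic triple in the family~\cite{L73}.

\paragraph{Independent set.}
The task is to compute the independence number of a connected planar graph of maximum degree at most three~\cite{GJ77}.

\section{Improving flips in outerplanar graphs}
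\label{sec:improving}

We first translate the problem into one about independent sets of a tree $T$. A \emph{move} passes from an independent set $I$ to an independent set $J$ such that $I\sd J$ is nonempty and connected. The move \emph{toggles} the vertices of $I\sd J$. Along any path of toggled vertices, insertions and removals alternate.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree with a distinguished vertex $c$ and integer weights $w(v)\ge\max\{2,\deg v\}$. Put
\[
\Phi(I)=w(c)\,[c\notin I]+\sum_{v\in I\setminus\{c\}}w(v).
\]
There is a $2$-connected subcubic bipartite outerplanar graph $G$ with $\Theta(\sum_v w(v))$ vertices, and a bijection $I\mapsto M_I$ from the independent sets of $T$ to the perfect matchings of $G$, such that moves correspond to flips and $|M_I\sd M_{\{c\}}|=2\Phi(I)$.
\end{lemma}

\begin{proof}
For each vertex $v$ take a cycle $C_v$. Its length is $2w(v)+2$ if $v$ is a neighbor of $c$, and $2w(v)$ otherwise. Mark every second edge of each cycle. For each edge $uv$ of $T$, glue a marked edge of $C_u$ to a marked edge of $C_v$, using no marked edge twice. The resulting graph $G$ is $2$-connected, subcubic and outerplanar. Its bounded faces are the even cycles $C_v$, so it is bipartite. Two of these cycles meet exactly if the corresponding vertices are adjacent.

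The marked edges form a perfect matching $M_\emptyset$. Every cycle of $G$ bounds the union of the faces in a subtree of $T$. If the subtree has an edge, then the cycle has a marked chord, and so it is not $M_\emptyset$-alternating. Thus the $M_\emptyset$-alternating cycles are exactly the $C_v$. It follows that the perfect matchings are exactly the matchings $M_I$ obtained from $M_\emptyset$ by switching the cycles $C_v$ with $v$ in an independent set $I$.

The set $M_I\sd M_J$ consists of one cycle for each component of $I\sd J$. Hence flips correspond to moves. If $c\in I$, then $I$ contains no neighbor of $c$ and $|M_I\sd M_{\{c\}}|=\sum_{v\in I\setminus\{c\}}|C_v|$. If $c\notin I$, then $|M_I\sd M_{\{c\}}|=|C_c|+\sum_{v\in I}|C_v|-2|I\cap N(c)|$. Both expressions equal $2\Phi(I)$.
\end{proof}

\paragraph{The construction.}
Take an instance of unary partition. Put $\ell=2kB+1$, and let $N$ be a positive integer to be chosen later. The tree $T$ consists of the following paths, which share only the vertex $c$:
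\begin{itemize}
\item an \emph{item leg} $c,u_i,v_i$ for each $1\le i\le m$;
\item a \emph{counter leg} $c,p_1,\dots,p_{2k}$, for which we write $P=\{p_1,\dots,p_{2k}\}$;
\item a \emph{long leg} $c,q^j_1,\dots,q^j_{2\ell}$ for each $1\le j\le N$.
\end{itemize}
The initial set $I_0$ consists of $c$, all $v_i$, and all $q^j_r$ with $r$ even. The target is $\{c\}$. Define
\begin{align*}
E(I)&=[c\notin I]+[p_{2k}\in I]+(2B-2)\,|I\cap P|+\sum_{v_i\in I}2a_i,\\
F(I)&=\sum_{u_i\in I}2+\sum_{q^j_r\in I}(r+1).
\end{align*}
Let $S=1+2m+N\sum_{r=1}^{2\ell}(r+1)$, so that $0\le F<S$ and $S\ge\deg c$. Then $\Phi=S\cdot E+F$ has the form required in Lemma~\ref{lem:tree}. Call a move \emph{improving} if it decreases $\Phi$. This happens exactly if it decreases $E$, or preserves $E$ and decreases $F$. Note that $E(I_0)=2kB$.

\begin{lemma}\label{lem:yes}
If the partition exists, then $2\ell+k$ improving moves transform $I_0$ into $\{c\}$.
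\end{lemma}

\begin{proof}
Let $A_1,\dots,A_k$ be the parts. For $t=1,\dots,2\ell$, move $t$ toggles
\begin{itemize}
\item the vertex $c$ and the vertices $p_1,\dots,p_{\min\{t,2k\}}$;
\item the vertices $q^j_1,\dots,q^j_{2\ell-t+1}$ of every long leg;
\item if $t=2g-1$ with $g\le k$, the vertices $u_i$ and $v_i$ for $i\in A_g$;
\item if $t=2g$ with $g\le k$, the vertices $u_i$ for $i\in A_g$.
\end{itemize}
After move $t$, the set contains $c$ exactly if $t$ is even. It contains those $p_r$ with $r\le\min\{t,2k\}$, and those $q^j_r$ with $r\le2\ell-t$, for which $r\equiv t\pmod2$. A vertex $u_i$ is present only right after the odd move that removed $v_i$. So all these sets are independent, and every step is a move.

An odd move $t<2k$ changes $E$ by $1+(2B-2)-2B=-1$. An even move $t<2k$ also changes $E$ by $-1$. A move $t\ge2k$ inserts both $c$ and $p_{2k}$ or removes both, preserves $|I\cap P|$, and toggles no $v_i$. It therefore preserves $E$. It decreases $F$, because no $u_i$ is inserted and every chosen vertex of a long leg is shifted towards $c$ or disappears.

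After move $2\ell$ the set is $\{c,p_2,p_4,\dots,p_{2k}\}$. We remove its $k$ vertices in $P$ one at a time, and each removal decreases $E$.
\end{proof}

\begin{lemma}\label{lem:no}
If the partition does not exist, then every sequence of improving moves from $I_0$ to $\{c\}$ has length at least $N$.
\end{lemma}

\begin{proof}
Along the sequence, $E$ never increases. Call a move \emph{central} if it toggles $c$. Any other move is confined to one leg. A central move that does not toggle $p_{2k}$ changes $E$ by an odd number, so it decreases $E$ by at least one.

We claim that no move toggles both $c$ and $p_{2k}$. Suppose otherwise, and let $I$ be the set just before the first such move. This move toggles the whole counter leg, so $I$ alternates along that leg. Hence $|I\cap P|=k$ and $[c\notin I]+[p_{2k}\in I]=1$, which gives
\begin{equation}\label{eq:budget}
E(I)\ \ge\ k(2B-2)+1\ =\ E(I_0)-(2k-1).
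\end{equation}

Consider the moves that lead from $I_0$ to $I$. Each changes the number of chosen vertices in $P$ by at most one. A non-central move cannot raise this number, since it would raise $E$. A move that inserts $c$ cannot raise it either: if it meets $P$, then it toggles an initial segment of $P$ that starts with the removal of $p_1$. So at least $k$ of the moves remove $c$, and at least $2k-1$ of them are central.

Comparing with~\eqref{eq:budget}, we see that exactly $2k-1$ of these moves are central, that each of them decreases $E$ by exactly one, and that the other moves preserve $E$. Moreover, equality holds in~\eqref{eq:budget}, so $I$ contains no $v_i$. Exactly $k$ moves remove $c$. Each of them must raise the number of chosen vertices in $P$ by one, and no other move changes that number.

Now consider the vertices $v_i$ during these moves. A non-central move toggles none of them, because it preserves $E$. A move that inserts $c$ can only insert vertices $v_i$. Since it changes $E$ by $-1$, it inserts none. A move that removes $c$ can only remove vertices $v_i$. If it removes those with $i\in A$, then
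\[
1+(2B-2)-\sum_{i\in A}2a_i=-1,
\]
so $\sum_{i\in A}a_i=B$. The $k$ sets $A$ obtained in this way form a partition as required, a contradiction. This proves the claim.

By the claim, every central move of the whole sequence decreases $E$. So there are at most $E(I_0)=2kB<\ell$ central moves. Apart from $c$, each long leg starts with $\ell$ chosen vertices and ends with none, and a move lowers this number by at most one. Hence each of the $N$ long legs contains a non-central move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:improving}]
Apply Lemma~\ref{lem:tree} and put $X=M_{I_0}$ and $Y=M_{\{c\}}$. Improving flips correspond to improving moves. Since $m\le kB$, we have $S=O(N(kB)^2)$. So the graph has $n=O(N(kB)^3)$ vertices, and also $n\ge N$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the value $d^{\downarrow}(X,Y)$ is $O(kB)$ if the partition exists, and at least $N$ otherwise. Take $N=(kB)^h$ for a sufficiently large constant $h=h(\eps)$. Then the first bound is at most $n^\eps$, the second is at least $n^{1-\eps}$, and the construction takes polynomial time.
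\end{proof}

\section{Cycle decompositions of planar Eulerian digraphs}
\label{sec:decomp}

A \emph{diagram} is a connected loopless plane multigraph $\Gamma$ with minimum degree at least two and $|E(\Gamma)|=2(|V(\Gamma)|-1)$, together with a set of \emph{links}. A link is a simple curve inside a face that joins interior points of two different edges. The links have distinct endpoints and are in general position, but they may cross. A red/blue coloring of $E(\Gamma)$ is \emph{valid} if both color classes are spanning trees and every link joins edges of different colors.

\begin{lemma}\label{lem:diagram}
It is \NP-hard to decide whether a diagram without crossing links has a valid coloring.
\end{lemma}

\begin{proof}
Take an instance of not-all-equal coloring. For each element $z$ take two parallel edges, and call one of them $e_z$. For each triple take a plane $K_4$. Glue all these graphs at one vertex so that their outer boundaries stay on the outer face. For each triple, link the three edges of its outer triangle to the edges $e_z$ of its three elements. Draw the links in the outer face, with any two crossing at most once.

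A coloring of a triangle $abc$ extends to a partition of the $K_4$ on $\{a,b,c,d\}$ into two spanning trees exactly if it is not monochromatic. Indeed, if $ab,bc$ are red and $ac$ is blue, take the paths $abcd$ and $cadb$. So the diagram has a valid coloring exactly if the instance is solvable.

We now remove the crossings. Let $\gamma$ be a crossed link, joining $e$ and $e'$. In its face, draw a curve that starts at an end $u$ of $e$, runs beside $e$ to $\gamma$, follows $\gamma$, and runs beside $e'$ to an end $v$ of $e'$. Suppose that this curve crosses other links $r\ge1$ times. Delete $\gamma$, and turn the curve into a chain consisting of a single edge $x$, then $r$ pairs of parallel edges, then a single edge $y$. Place one parallel pair at each crossing. At that crossing, cut the crossing link into two links that end on the two edges of the pair. Finally, add a short uncrossed link between $e$ and $x$ near $u$, and one between $y$ and $e'$ near $v$. We have added $r+1$ vertices and $2r+2$ edges, so the result is again a diagram.

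Consider a valid coloring of the new diagram. Both colors are acyclic on the old graph. By the edge count, both are spanning trees of it. Each parallel pair receives both colors. So $x$ and $y$ differ, as otherwise their color would contain a cycle. Consecutive edges in the sequence $e,x,y,e'$ differ, and hence $e$ and $e'$ differ. In the same way, the two original end edges of each cut link differ. Thus the coloring restricts to a valid one.

Conversely, take a valid coloring of the old diagram. Color $x$ opposite to $e$ and $y$ opposite to $e'$. Along each cut link, color the new edges alternately. Each color class gains a pendant path through all new vertices, so the result is valid.

The operation lowers the number of crossings, and it does not raise the maximum number of link ends on an edge. So $r$ stays polynomially bounded, and polynomially many operations remove all crossings.
\end{proof}

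\begin{lemma}\label{lem:two}
From a diagram without crossing links one can construct in polynomial time a plane digraph $D$, with all in- and outdegrees equal to two, that splits into two directed cycles exactly if the diagram has a valid coloring. Moreover, $D$ has a vertex whose two outgoing arcs are consecutive around it.
\end{lemma}

\begin{proof}
Place a vertex of $D$ in every corner of $\Gamma$, that is, in every angle between two consecutive edges at a vertex. For an edge $e=uv$, let $u^-$ and $u^+$ be the corners at $u$ just before and just after $e$ in counterclockwise order, and define $v^-$ and $v^+$ likewise. Add the \emph{short arcs} $u^-u^+$ and $v^-v^+$ across $e$, and the \emph{long arcs} $u^-v^+$ and $v^-u^+$ along its two sides. These four arcs bound a face, the \emph{band} of $e$. The short arcs around a vertex of $\Gamma$ bound another face, its \emph{disc}. All remaining faces are \emph{exterior}.

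Each link meets two long arcs. Subdivide them at these points, and identify the two new vertices by contracting the piece of the link between them. This gives $D$. It is plane, all its in- and outdegrees are two, and at each corner the outgoing arcs are consecutive. We keep the name long arc for the pieces of long arcs.

For $R\subseteq E(\Gamma)$, let $\partial R$ consist of the long arcs of the edges in $R$ and the short arcs of the other edges. The sets $\partial R$ and $\partial(E(\Gamma)\setminus R)$ partition the arcs. Before the identifications, $\partial R$ is the boundary of the union of all discs and the bands of $R$. This boundary is a single cycle exactly if $(V(\Gamma),R)$ is connected and has one face, that is, if $R$ is a spanning tree. Therefore $\partial R$ is a directed cycle of $D$ exactly if $R$ is a spanning tree and no link joins two edges of $R$. In particular, a valid coloring splits $D$ into two directed cycles.

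Conversely, suppose that $D$ splits into directed cycles $C_1,C_2$. Each long arc has a band on its left and an exterior face on its right. Each short arc has a disc on its left and a band on its right. So the winding numbers of $C_1$ and $C_2$ add up to $0$ on exterior faces, to $1$ on bands, and to $2$ on discs. Both cycles are simple closed curves. Hence both run counterclockwise, both enclose all discs and no exterior face, and each band is enclosed by exactly one of them. If $R_i$ is the set of edges whose bands are enclosed by $C_i$, then $C_i=\partial R_i$. By the previous paragraph, $R_1$ and $R_2$ form a valid coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Take $D$ from Lemmas~\ref{lem:diagram} and~\ref{lem:two}. Split a corner into a vertex $s$ carrying its outgoing arcs and a vertex $t$ carrying its incoming arcs, and subdivide every arc. We obtain a plane digraph $H$ with simple underlying graph, in which $s$ and $t$ lie on a common face. It splits into two directed $s$--$t$ paths exactly if $D$ splits into two directed cycles. Let $b$ be the number of arcs of $H$.

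Take copies $H_1,\dots,H_N$ and identify $t_i$ with $s_{i+1}$ for $i<N$. Add two directed \emph{return paths} from $t_N$ to $s_1$, each with $Nb+1$ arcs and new inner vertices. The result is $X$. It is planar and Eulerian, has maximum degree four, and has $n\le4Nb$ vertices. If $H$ splits into two $s$--$t$ paths, then $X$ splits into two directed cycles.

Suppose that $H$ does not split in this way, and consider improving flips from $X$ to $Y$. A cycle of the underlying graph has one of three forms:
\begin{enumerate}
\item[(a)] it lies in one copy $H_i$;
\item[(b)] it is the union of the two return paths;
\item[(c)] it consists of one return path and one $s_i$--$t_i$ path in each copy.
\end{enumerate}
The cycle in (b) is directed only when exactly one return path agrees with $Y$. Flipping it then leaves the distance to $Y$ unchanged, so it is never flipped. In (c), the return path makes up more than half of the cycle. An improving flip of this form therefore turns its return path from the direction in $X$ to the direction in $Y$. It follows that exactly two flips have form (c).

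Suppose that no flip lies in $H_i$. Then these two flips reverse every arc of $H_i$ exactly once, so they split $H_i$ into two directed $s_i$--$t_i$ paths. This is a contradiction, and hence $d^{\downarrow}(X,Y)\ge N$. For $N=(4b)^{\lceil1/\eps\rceil}$ we have $n\le N^{1+\eps}$, so $N\ge n^{1-\eps}$.
\end{proof}

\section{Flips of at most two faces}
\label{sec:faces}

Let $Q$ be an acyclic orientation of a connected simple plane graph with at least one edge. A \emph{downset} is a vertex set that contains all in-neighbors of its members. A \emph{schedule} is an ordered partition of $V(Q)$ into \emph{blocks} such that every initial union of blocks is a downset. Each block must be a single vertex or a \emph{pair} of adjacent vertices. Let $\sigma(Q)$ be the least number of blocks in a schedule.

\begin{lemma}\label{lem:realize}
From $Q$ one can construct in polynomial time a $3$-connected plane bipartite graph $G$ and perfect matchings $X,Y$ whose distance under small flips is $\sigma(Q)$, whether or not the outer face may be flipped.
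\end{lemma}

\begin{proof}
Replace each vertex $x$ by a bounded even \emph{polygon} $C_x$ whose edges are labeled alternately $0$ and $1$. For each arc $xy$, glue a $1$-edge of $C_x$ to a $0$-edge of $C_y$, following the embedding of $Q$. Call the unglued edges \emph{private}. Choose the polygons so long that consecutive glued edges are separated by at least two private edges. The resulting plane graph $G_0$ is simple and $2$-connected.

Color the vertices so that, counterclockwise around each polygon, the $0$-edges run from black to white. A glued edge is traversed in opposite directions by its two polygons and has opposite labels in them. So the coloring is consistent, and $G_0$ is bipartite.

Every vertex of $G_0$ lies on exactly one face that is not a polygon. Inside each such face, draw a copy of its boundary cycle and join each vertex to its copy. This divides the face into one quadrilateral for each boundary edge and one further face, as in a prism. The result $G$ is bipartite and has minimum degree three.

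Any two faces of $G$ are disjoint or meet in one vertex or one edge. This is clear for two polygons and for two faces of the same prism, and different prisms are disjoint. A new face that meets $G_0$ does so in exactly one private edge, and only the polygon containing that edge contains both its ends. A $2$-cut would lie on two faces that meet in more than a vertex or an edge. Hence $G$ is $3$-connected.

For a downset $I$, let $M_I$ consist of
\begin{itemize}
\item the private edges of each $C_x$ with label $[x\in I]$;
\item the glued edge of each arc $xy$ with $x\in I$ and $y\notin I$;
\item a fixed perfect matching of each copied cycle.
\end{itemize}
In $G_0$, an end of the glued edge of $xy$ is incident with this edge, a private $0$-edge of $C_x$, and a private $1$-edge of $C_y$. Exactly one of the three lies in $M_I$, because $y\in I$ implies $x\in I$. So $M_I$ is a perfect matching. Put $X=M_\emptyset$ and $Y=M_{V(Q)}$. Adding a block to a downset flips one polygon or two adjacent polygons. Thus the distance is at most $\sigma(Q)$.

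For the lower bound we use height functions, as in~\cite{Pr}. Take any sequence $X=M^0,\dots,M^L=Y$ of small flips. For an edge $e$ traversed from black to white, let $l(e)$ and $r(e)$ be the faces on its left and right. Define integer functions $z_t$ on the faces, starting with $z_0=0$. The function $z_t$ is obtained from $z_{t-1}$ by adding the same number $\pm1$ on the one or two faces of flip $t$. Since the flipped cycle alternates, the sign can be chosen so that
\[
[e\in M^t]-[e\in X]=z_t(r(e))-z_t(l(e))\qquad\text{for all edges }e.
\]
For $t=L$, the indicator function of the polygons satisfies the same equations. So it differs from $z_L$ by a constant. If the constant is not zero, then every quadrilateral of the prisms has been flipped. There are at least $2|V(Q)|$ of them, so $L\ge|V(Q)|\ge\sigma(Q)$.

Otherwise $z_L(C_x)=1$ for all $x$. The equation for the glued edge of an arc $xy$ shows that $z_t(C_x)\ge z_t(C_y)$ for all $t$. Hence the sets
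\[
J_t=\{x: z_s(C_x)\ge1\text{ for some }s\le t\}
\]
form a chain of downsets from $\emptyset$ to $V(Q)$. Each difference $J_t\setminus J_{t-1}$ is empty, a single vertex, or a pair of adjacent vertices. So $\sigma(Q)\le L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
By Lemma~\ref{lem:realize}, it suffices to show that $\sigma$ is \NP-hard to compute. Let $H$ be a connected plane graph of maximum degree at most three, with $n_3$ vertices of degree three and independence number $\beta$.

For each vertex $v$ of $H$ take an arc $a_vb_v$. For each edge of $H$ take a \emph{wire}, which is a path $w_0w_1\dots w_6$ with all arcs directed away from $w_3$. Its two ends belong to the two ends of the edge. At a vertex $v$, identify the end of the first wire with $a_v$, and the end of the second wire, if there is one, with $b_v$. If there is a third wire, let $c_vd_v$ be its last arc at $v$. Add two directed paths $a_vr_vd_v$ and $c_vr'_vb_v$, and give each of $r_v,r'_v$ a new in-neighbor of degree one, its \emph{leaf}. At such a vertex we have created the hexagon $a_vr_vd_vc_vr'_vb_v$, with the three wires leaving at $a_v,b_v,c_v$. The resulting digraph $Q$ is planar and connected. We show that it is acyclic and that the largest number of pairs in a schedule is
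\begin{equation}\label{eq:pairs}
2n_3+3|E(H)|+\beta.
\end{equation}
This proves the theorem, since $\sigma(Q)$ is $|V(Q)|$ minus that number.

Let $U$ be a maximum independent set of $H$. Form a matching $\mu$ of $Q$ from all arcs at leaves, the arcs $a_vb_v$ with $v\in U$, and three arcs of each wire. To choose these three, number the wire so that $w_0$ belongs to a vertex outside $U$, and pair $w_0$ with $w_1$, $w_2$ with $w_3$, and $w_4$ with $w_5$. The size of $\mu$ is given by~\eqref{eq:pairs}.

We check that every cycle of the underlying graph, traversed in either direction, has a backward arc outside $\mu$. A cycle that is not one of the hexagons contains the part $w_1\dots w_5$ of some wire. There it has two consecutive backward arcs, and they are not both in $\mu$. A hexagon has the backward arc $a_vr_v\notin\mu$ in one direction. In the other direction its backward arcs are $a_vb_v$ and $c_vd_v$, which are not both in $\mu$. It follows that $Q$ is acyclic and remains so when $\mu$ is contracted. A topological order of the contraction is a schedule whose pairs are the arcs of $\mu$.

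Conversely, take a schedule with as many pairs as possible. We may assume that each vertex $r\in\{r_v,r'_v\}$ is paired with its leaf. If it is not, then the leaf is a block by itself. Delete that block, split the block of $r$ into singletons if it is a pair, and add the leaf to the block $\{r\}$. This gives a schedule with no more blocks than before.

Now $a_vb_v$ and $c_vd_v$ cannot both be pairs. Indeed, $r_v$ would force the first pair to come strictly before the second, and $r'_v$ would force the opposite. Let $U$ be the set of vertices $v$ for which $a_vb_v$ is a pair. For $v\in U$, no wire has its last arc at $v$ as a pair. So a wire contains at most three pairs, and at most two if both its ends belong to $U$. The number of pairs is therefore at most
\[
2n_3+3|E(H)|+|U|-|E(H[U])|.
\]
Deleting one end of each edge of $H[U]$ leaves an independent set, so $|U|-|E(H[U])|\le\beta$. This proves~\eqref{eq:pairs}.
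\end{proof}

\section{Open problems}
\label{sec:open}

Our two near-linear bounds depend on limiting the number of flips that serve many gadgets at once. If flips are unrestricted, such a flip can be undone and repeated at will, and the arguments break down.

\begin{question}
Can the unrestricted flip distance between $\alpha$-orientations of a planar graph be approximated within $n^{\eps}$ in polynomial time, for every $\eps>0$?
\end{question}

The short sequences in Theorem~\ref{thm:improving} have polynomial length, whereas those in Theorem~\ref{thm:decomp} have length two. This leaves room for algorithms whose guarantee depends on the optimum.

\begin{question}
For which functions $f$ can one find, in polynomial time, an improving sequence of length at most $f(d^{\downarrow}(X,Y))$ between two perfect matchings of an outerplanar graph?
\end{question}

By Theorem~\ref{thm:improving}, no polynomial $f$ is possible unless $\textsf{P}=\NP$.

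\begin{thebibliography}{99}\small

\bibitem{ACH} O.~Aichholzer, J.~Cardinal, T.~Huynh, K.~Knauer, T.~M\"utze, R.~Steiner, B.~Vogtenhuber. Flip distances between graph orientations. arXiv:1902.06103, 2019.

\bibitem{BW} H.~Bai, X.~Wu. A proof of the Bollob\'as--Scott conjecture on heavy cycles. arXiv:2612.21974, 2026.

\bibitem{BS21} K.~B\'erczi, T.~Schwarcz. Complexity of packing common bases in matroids. \emph{Math. Program.} 188, 2021.

\bibitem{BS26} A.~E.~Black, R.~Steiner. Finding short paths on simple polytopes. arXiv:2603.05482, 2026.

\bibitem{CM26} J.~Cardinal, K.~Mann, A.~Suzuki, T.~Suzuki, Y.~Tamura, X.~Zhou. Finding shortest reconfiguration sequences on independent set polytopes. arXiv:2604.24132, 2026.

\bibitem{CS} J.~Cardinal, R.~Steiner. Inapproximability of shortest paths on perfect matching polytopes. arXiv:2210.14608, 2022.

\bibitem{C75} V.~Chv\'atal. On certain polytopes associated with graphs. \emph{J. Combin. Theory Ser. B} 18, 1975.

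\bibitem{DKS} J.~A.~De~Loera, S.~Kafer, L.~Sanit\`a. Pivot rules for circuit-augmentation algorithms in linear optimization. \emph{SIAM J. Optim.} 32, 2022.

\bibitem{D26} J.~Dorfer. Flip distance between triangulations of convex polygons is NP-complete. arXiv:2602.22874, 2026.

\bibitem{GJ77} M.~R.~Garey, D.~S.~Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J. Appl. Math.} 32, 1977.

\bibitem{GJ79} M.~R.~Garey, D.~S.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{HKK} F.~H\"orsch, T.~Kaiser, M.~Kriesell. Rainbow bases in matroids. \emph{SIAM J. Discrete Math.} 38, 2024.

\bibitem{IKK} T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, Y.~Okamoto. Shortest reconfiguration of perfect matchings via alternating cycles. arXiv:1907.01700, 2019.

\bibitem{KLMN} C.~Knierim, M.~Larcher, A.~Martinsson, A.~Noever. Long cycles, heavy cycles and cycle decompositions in digraphs. \emph{J. Combin. Theory Ser. B} 148, 2021.

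\bibitem{K68} A.~Kotzig. Eulerian lines in finite 4-valent graphs and their transformations. In \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968.

\bibitem{LM} V.~Livanos, C.~Ma. Inapproximability of distance and diameter for perfect matching polytopes. arXiv:2612.22761, 2026.

\bibitem{L73} L.~Lov\'asz. Coverings and colorings of hypergraphs. In \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing}, 1973.

\bibitem{NS} C.~N\"obel, R.~Steiner. Complexity of polytope diameters via perfect matchings. In \emph{Proc. SODA}, 2025.

\bibitem{P84} B.~P\'eroche. NP-completeness of some problems of partitioning and covering in graphs. \emph{Discrete Appl. Math.} 8, 1984.

\bibitem{Pr} J.~Propp. Lattice structure for orientations of graphs. arXiv:math/0209005, 2002.

\bibitem{S94} A.~Schrijver. Finding $k$ disjoint paths in a directed planar graph. \emph{SIAM J. Comput.} 23, 1994.

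\bibitem{W25} L.~Wulf. Computing the polytope diameter is even harder than NP-hard (already for perfect matchings). In \emph{Proc. FOCS}, 2025.

\end{thebibliography}
\end{document}
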